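\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{constr}[thm]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Quotient varieties via a pencil of cubics]
{Integral Hodge/Tate conjecture of quotient varieties via a pencil of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Tian showed that the second Kato homology of a smooth projective
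separably rationally connected variety surjects onto that of any smooth
projective model of a finite quotient. We give a short proof, in every
characteristic, by showing that the target is zero. This vanishing, and its
reduction to a statement about two-gons of rational curves, are due to Tian
and Xu. We prove the statement about two-gons with a pencil of plane cubics
and a Hilbert scheme, in place of isogenies, twisted covers and stacks of
stable maps.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a conjecture of Voisin on curve classes. Throughout, $k$ is
an algebraically closed field, $n$ is a positive integer invertible in $k$,
and $\Lambda=\ZZ/n$. Varieties are irreducible.

\begin{conj}[Voisin]\label{conj}
If $Y$ is a smooth projective separably rationally connected $k$-variety of
dimension $d$, then classes of curves generate
$H^{2d-2}(Y,\ZZ_\ell(d-1))$ for each prime $\ell\neq\operatorname{char}k$.
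When $k=\CC$, they generate $H_2(Y,\ZZ)$.
\end{conj}

Over $\CC$, Voisin \cite{Voi13} derived this from the Tate conjecture for
surfaces over finite fields, by way of a theorem of Schoen \cite{Sch}.
Unconditional proofs came first in low dimension and, very recently, in
general.

\begin{thm}\label{thm:known}
Conjecture~\ref{conj} holds
\begin{enumerate}
\item for complex threefolds (Voisin \cite{Voi06}) and complex Fano fourfolds
(H\"oring--Voisin \cite{HV});
\item over $\CC$, by analytic methods (Hu--Wu \cite{HW});
\item over every $k$ (Tian--Xu \cite[Theorem 1.6]{TX}).
\end{enumerate}
\end{thm}

Shortly before (2) and (3) appeared, Cao and Tian studied the conjecture for
finite quotients. They worked with the second Kato homology, which for a smooth
projective variety $Y$ is
\[
 KH_2(Y,\Lambda)=\operatorname{coker}\bigl(CH_1(Y)\otimes\Lambda(1)
 \longrightarrow H_2(Y,\Lambda)\bigr).
\]
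Over $\CC$, the group $KH_2(Y,\ZZ)$ is the cokernel of
$CH_1(Y)\to H_2(Y,\ZZ)$. Our aim is a simple proof of their main theorem.

\begin{thm}[Cao--Tian \cite{CT}]\label{thm:main}
Let $G$ be a finite group acting on a smooth projective separably rationally
connected $k$-variety $X$, and let $Y$ be a smooth projective variety
birational to $X/G$. The graph of the quotient map $q:X\dashrightarrow Y$
induces a surjection from the coinvariants
\[
 KH_2(X,\ZZ/n)_G\twoheadrightarrow KH_2(Y,\ZZ/n),
\]
and, when $k=\CC$, a surjection
$KH_2(X,\ZZ)_G\twoheadrightarrow KH_2(Y,\ZZ)$.
\end{thm}

The order of $G$ may be divisible by the characteristic. The proof in
\cite{CT} uses weak approximation for isotrivial families, resolution of tame
quotient singularities and Gabber's alterations. A second proof is to note that
$Y$ is separably rationally connected, so that the targets vanish by \cite{TX}.
We also show that the targets vanish, but we assume no result of \cite{CT},
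\cite{HW} or \cite{TX}. The argument therefore reproves
Theorem~\ref{thm:known}, and in particular the following.

\begin{cor}\label{cor}
Conjecture~\ref{conj} holds for every $Y$ as in Theorem~\ref{thm:main}.
\end{cor}

Call $\alpha\in H^2(Y,\Lambda)$ \emph{null} if it pulls back to zero on every
smooth projective curve mapping to $Y$. By duality, we must show that null
classes are zero. Let $D$ be the \emph{two-gon}: two copies of $\PP^1$, glued
at $0$ and at $\infty$. Following Tian and Xu, we reduce the problem to the
next statement, which contains the difficulty.

\begin{thm}\label{thm:twogon}
Let $Y$ be a smooth projective variety and $\alpha\in H^2(Y,\Lambda)$ a null
class. Let $Q$ be a variety and $\Phi:D\times Q\to Y$ a morphism with
$H^1(D,\Phi_w^*T_Y)=0$ for all $w\in Q(k)$. Then $\Phi^*\alpha$ is pulled back
from $Q$.
\end{thm}

For the corresponding step, Tian and Xu construct a family of isogenies of
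genus one curves with two prescribed degenerations, and follow a class through
the stack of stable maps. Their tools include twisted covers, the
irreducibility of modular curves, and proper base change for Artin stacks; see
\cite[\S\S1.2 and 2.5]{TX}. Two observations make all of these unnecessary.

First, one does not need to control the limits of the curves. Any flat limit
will do, because the one property required of it can be checked by blowing up a
surface (Lemma~\ref{lem:limit}). So the Hilbert scheme suffices. Second, one
does not need to construct special degenerations. The singular members of a
general pencil of cubics through $D$ suffice, because the total space of the
pencil is a rational surface (Lemma~\ref{lem:pencil}). The resulting argument
treats all $n$ at once.

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:cubics}
proves Theorem~\ref{thm:twogon}. Section~\ref{sec:quotients} carries out the
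reduction to two-gons and deduces Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Attribution and AI usage.}
The contribution of this note is the proof in Section~\ref{sec:cubics}. The
overall plan belongs to \cite{TX}: pass to null classes, descend along a family
of very free curves, and study the resulting two-gons by moving them in a
degenerating family of genus one curves. Lemma~\ref{lem:cover} is a form of
\cite[Proposition 3.2]{TX}. Its proof combines a gluing like that of
\cite[Lemma 3.1]{TX} with ideas from Koll\'ar's work on fundamental groups
\cite{Kol00,Kol03}. Deforming a map and then degenerating its source is the
method of Graber--Harris--Starr \cite{GHS}, and Tian and Zong \cite{TZ} applied
it along a pencil on a rational surface. The separable rational connectedness
of $Y$ and the passage to integral coefficients are standard, and also appear
in \cite{CT}. This note was written by an AI system.

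\section{Preliminaries}\label{sec:prelim}

\subsection{Very free curves}
Let $Y$ be a smooth projective variety of positive dimension. A map
$u:\PP^1\to Y$ is \emph{very free} if $u^*T_Y$ is ample, and $Y$ is separably
rationally connected exactly when such a map exists. We use three classical
facts.

\begin{enumerate}
\item[(F1)] Let $\mcC\to B$ be a flat projective family of nodal curves, and
let $Z$ be a union of $m\geq0$ disjoint sections in its smooth locus. The
evaluation map $\Hom_B(\mcC,Y\times B)\to Y^m\times B$ is smooth at every
$h:\mcC_b\to Y$ with $H^1(\mcC_b,h^*T_Y(-Z_b))=0$ \cite[II.1.7]{Kol96}.
\item[(F2)] If $Y$ is separably rationally connected, any two points lie on a
very free curve. A general deformation of a very free curve misses a given
closed subset of codimension at least two \cite[IV.3.9 and II.3.7]{Kol96}.
\item[(F3)] If $Y$ is separably rationally connected, every connected finite
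\'etale cover of $Y$ is trivial (Koll\'ar; see \cite[Corollaire 3.6]{Deb}).
\end{enumerate}

\subsection{Kato homology and null classes}\label{sec:null}
Cohomology with finite coefficients is \'etale. We fix an isomorphism
$\Lambda\simeq\mu_n$ and omit Tate twists.

\begin{lem}\label{lem:duality}
Let $Y$ be a smooth projective variety on which every null class is zero, for
every $n$ invertible in $k$. Then curve classes generate $H_2(Y,\ZZ/n)$ for
these $n$, and $H_2(Y,\ZZ_\ell)$ for $\ell\neq\operatorname{char}k$. When
$k=\CC$, they generate $H_2(Y,\ZZ)$.
\end{lem}
\begin{proof}
The finite groups $H_2(Y,\Lambda)=H^{2\dim Y-2}(Y,\Lambda)$ and
$H^2(Y,\Lambda)$ are Poincar\'e dual, and the null classes form the annihilator
of the curve classes. This gives the first assertion. For $R=\ZZ_\ell$ or
$\ZZ$, the group $H_2(Y,R)/\ell$ injects into $H_2(Y,\ZZ/\ell)$, so it is
generated by curve classes. Thus the quotient of $H_2(Y,R)$ by the curve
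classes is a finitely generated $R$-module that vanishes modulo every maximal
ideal of $R$. It is therefore zero.
\end{proof}

Fix a null class $\alpha$ on $Y$. Let $\pi:\Gamma\to P$ be a proper morphism of
$k$-schemes of finite type with fibers of dimension at most one, and let
$h:\Gamma\to Y$ be a morphism. By proper base change, the stalk of
$R^2\pi_*\Lambda$ at $p\in P(k)$ is $H^2(\Gamma_p,\Lambda)$. This is the direct
sum of the groups $H^2$ of the normalized components of $\Gamma_p$. Hence
$h^*\alpha$ has zero image in $H^0(P,R^2\pi_*\Lambda)$, and the Leray spectral
sequence assigns to it a class
\begin{equation}\label{eq:nu}
 \nu(h)\in E_\infty^{1,1}\subset H^1(P,R^1\pi_*\Lambda).
\end{equation}
Its formation commutes with base change. If the fibers are connected, then
$\pi_*\Lambda=\Lambda$, so $\nu(h)=0$ exactly when $h^*\alpha$ is pulled back
from $P$.

We also recall that $H^1(Z,A)=\Hom(\pi_1(Z),A)$ for a connected scheme $Z$ and
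a finite abelian group $A$. In particular, an injection of constant coefficient
groups induces an injection on $H^1$.

\section{Plane cubics and null classes}\label{sec:cubics}

Identify $D$ with the union of a line and a transverse conic in $\PP^2$. For a
cubic, having a singularity other than a node at a given point is a condition
of codimension four, in every characteristic. So the cubics with such a
singularity form a closed subset of codimension at least two in $\PP^9$, and
$[D]$ is not in it. A general pencil through $D$ therefore has only smooth or
nodal members, and it has nine distinct base points. Blowing these up gives a
smooth rational surface $S$ and a fibration $\rho:S\to\PP^1$ with a section.

Put $\mcH=R^1\rho_*\Lambda$. Choose a finite Galois cover $T\to\PP^1$, with $T$
smooth and connected, such that the pullback $\mcH_T$ is constant on the open
set $T^\circ$ where the cubics are smooth. Let $A$ be its value there. Put
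$\mcE=S\times_{\PP^1}T$, and fix $o\in T(k)$ with $\mcE_o=D$.

\subsection{Analysis of the pencil}
Since $T$ is normal, the trivialization over $T^\circ$ extends to a map from
$\mcH_T$ to the constant sheaf $A$. Its stalk at $t\in T(k)$ is the
specialization map $H^1(\mcE_t,\Lambda)\to A$. This map is injective, because
specialization of fundamental groups is surjective in a proper flat family with
reduced connected geometric fibers \cite[X, Corollaire 2.4]{SGA1}. Write
$A_t\subset A$ for its image.

\begin{lem}\label{lem:pencil}
We have $\bigcap_{t\in T(k)}A_t=0$.
\end{lem}
\begin{proof}
The Galois group $\Sigma$ of $T\to\PP^1$ acts on $A$ and permutes the $A_t$.
The stabilizer of $t$ acts trivially on $A_t$, which is a stalk of a sheaf
pulled back from $\PP^1$. These stabilizers generate $\Sigma$, since $\PP^1$ is
simply connected. An element of $\bigcap A_t$ is thus a $\Sigma$-invariant
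global section of $\mcH_T$, that is, a global section of $\mcH$. As $\rho$ has
a section, the Leray spectral sequence shows that $H^0(\PP^1,\mcH)$ is a
quotient of $H^1(S,\Lambda)=0$.
\end{proof}

\subsection{Analysis of limits}

\begin{lem}\label{lem:limit}
Let $B=\Spec k[[\varpi]]\to T$ be a dominant $k$-morphism sending the closed
point to $t$. Let $\Gamma$ be a projective $B$-scheme with the same generic
fiber as $\mcE_B$. Then restriction to the geometric generic fiber maps
$H^1(\Gamma,\Lambda)$ into $A_t$.
\end{lem}
\begin{proof}
The singular points of the surface $\mcE_B$ have the form $xy=\varpi^m$ and are
resolved by chains of smooth rational curves. After further blow-ups of closed
points, the rational map to $\Gamma$ becomes a morphism
$\widetilde\mcE\to\Gamma$; see \cite[10.3.25 and 9.2.7]{Liu}. The reduced
fibers of $c:\widetilde\mcE\to\mcE_B$ are points or trees of smooth rational
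curves. By proper base change, $c_*\Lambda=\Lambda$ and $R^1c_*\Lambda=0$, and
\[
 H^1(\widetilde\mcE,\Lambda)=H^1(\mcE_B,\Lambda)=H^1(\mcE_t,\Lambda)=A_t.
\]
The map $H^1(\Gamma,\Lambda)\to A$ factors through this group.
\end{proof}

\subsection{Proof of the two-gon theorem}

\begin{proof}[Proof of Theorem~\ref{thm:twogon}]
By (F1), $\Phi$ defines a morphism from $Q$ to the open subscheme of
$\Hom_T(\mcE,Y\times T)$ that is smooth over $T$, with image in the fiber over
$o$. Let $M$ be the connected component of this open subscheme containing the
image. It is a smooth variety. Taking graphs embeds $M$ as an open subscheme of
the Hilbert scheme of $\mcE\times Y$ over $T$. Let $P$ be the normalization of
its closure. Then $P$ is projective over $T$ and contains $M$ as a dense open
subset.

Let $\pi:\Gamma\to P$ be the universal subscheme and $h:\Gamma\to Y$ the
projection, and put $\mcF=R^1\pi_*\Lambda$. By flatness all fibers of $\pi$
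have dimension one. So \eqref{eq:nu} gives a class $\nu(h)\in H^1(P,\mcF)$,
defined on the whole of $P$. Its pullback to $Q$ is $\nu(\Phi)$, which we must
show to be zero.

Let $j:P^\circ\hookrightarrow P$ be the part of $M$ above $T^\circ$. Then
$j^*\mcF=A$, and $j_*A=A$ because $P$ is normal. Adjunction gives a map of
sheaves
\[
 s:\mcF\longrightarrow j_*j^*\mcF=A.
\]
On $M$ it is the pullback of the inclusion $\mcH_T\subset A$, since the two
maps agree on $P^\circ$. We claim that
\begin{equation}\label{eq:stalk}
 s(\mcF_p)\subset A_t\qquad\text{for every $p\in P(k)$ above $t\in T(k)$.}
\end{equation}
For $t\in T^\circ$ we have $A_t=A$. Otherwise choose a $k$-morphism
$B=\Spec k[[\varpi]]\to P$ sending the closed point to $p$ and the generic
point into $P^\circ$. Then $\mcF_p=H^1(\Gamma_B,\Lambda)$ by proper base
change, and $s_p$ is restriction to the geometric generic fiber of $\Gamma_B$.
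Lemma~\ref{lem:limit} gives \eqref{eq:stalk}.

Put $\tau=s(\nu(h))\in H^1(P,A)$. By \eqref{eq:stalk}, the map of sheaves
$\mcF\to A/A_t$ is zero on the fiber $P_t$. So the image of $\tau$ in
$H^1(P,A/A_t)$ vanishes on $P_t$. By proper base change for $P\to T$, it
vanishes over an \'etale neighborhood of $t$, and hence on the geometric
generic fiber $P_{\bar\eta}$. This holds for every $t$, and $A$ injects into
$\prod_tA/A_t$ by Lemma~\ref{lem:pencil}. Therefore
\[
 \tau|_{P_{\bar\eta}}=0.
\]

It follows that there is a finite cover $T'\to T$ by a smooth curve such that
$\tau$ vanishes on the generic fiber of $M'=M\times_TT'$. As $M'$ is smooth
over $T'$, it is normal and its generic fiber is dense. A generically trivial
finite \'etale cover of a normal scheme is trivial. Hence $\tau$ vanishes on
$M'$, so on $M_o$, and so on $Q$. Finally, the pullback of $\tau$ to $Q$ is the
image of $\nu(\Phi)$ under the injection $H^1(Q,A_o)\to H^1(Q,A)$. Thus
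$\nu(\Phi)=0$.
\end{proof}

\section{Rationally connected varieties and their quotients}
\label{sec:quotients}

Until the proof of Theorem~\ref{thm:main}, let $Y$ be any smooth projective
separably rationally connected variety of positive dimension.

A \emph{based family} is a family $f:\PP^1\times V\to Y$ of very free curves
over a smooth variety $V$, such that $f$ contracts $\{\infty\}\times V$ to a
point $y_0$ and is smooth on $W=\AAA^1\times V$. Such families exist by (F1).
Let $Y_f$ be the normalization of $Y$ in the algebraic closure of $k(Y)$ in
$k(W)$. It is finite and generically \'etale over $Y$. By normality, $f$ lifts
to $f':\PP^1\times V\to Y_f$, and $f'$ contracts $\{\infty\}\times V$ to a
point $y_0'$.

\begin{constr}\label{constr}
Let $g:C=C_1\cup\dots\cup C_m\to Y$ be a chain of very free curves starting at
$y_0$. This means that $C_i=\PP^1$, that $\infty\in C_i$ is glued to
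$0\in C_{i+1}$, and that $0\in C_1$ maps to $y_0$. Let $y_1$ be the image of
$\infty\in C_m$.

Blow up $\PP^1\times\AAA^1$ a total of $m$ times, each time at the point above
$0\in\AAA^1$ of the strict transform $\sigma$ of $\{\infty\}\times\AAA^1$. This
gives a smooth surface $R\to\AAA^1$ with central fiber $\PP^1\cup C$. Consider
the scheme of maps $h$ from fibers of $R$ to $Y$ that are very free on each
component and send $\sigma$ to $y_1$. For every smooth point $p\neq\sigma$ of
the source,
\[
 H^1(h^*T_Y(-\sigma))=H^1(h^*T_Y(-\sigma-p))=0.
\]
Indeed, filter by components, starting from the one that meets $\sigma$: each
graded piece is an ample bundle on $\PP^1$ twisted down by at most two points.

By (F1), this scheme is smooth over $\AAA^1$. Let $N$ be its connected
component containing the maps $f_v\cup g$ for $v\in V$. Then
$\mcC=R\times_{\AAA^1}N$ is a smooth variety. Let $\mcC^\circ\subset\mcC$ be
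the complement of $\sigma$ and of the nodes of the fibers. By (F1) again, the
evaluation map $\mcC^\circ\to Y\times\AAA^1$ is smooth. The part of $\mcC\to Y$
above $\AAA^1\setminus\{0\}$ is thus a based family $f^+$ with base point
$y_1$.
\end{constr}

\begin{lem}\label{lem:cover}
There is a based family for which $W\to Y$ is surjective and has geometrically
irreducible generic fiber.
\end{lem}
\begin{proof}
Choose $f$ so that the degree $e$ of $Y'=Y_f$ over $Y$ is minimal. In
Construction~\ref{constr}, the map $\mcC\to Y$ lifts to $Y_{f^+}$ by normality.
Pulling back along $\PP^1\times V\to\mcC$ gives $k(Y_{f^+})\subset k(Y')$, and
minimality forces equality. So for every chain $g$:
\begin{equation}\label{eq:lift}
 \text{$Y_{f^+}=Y'$, and $\mcC\to Y$ has a lift $\mcC\to Y'$ extending $f'$.}
\end{equation}
In particular, $g$ lifts to a chain starting at $y_0'$. By (F2) we may replace
$f$ by some $f^+$ and assume that $y_0$ is outside the branch locus of
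$Y'\to Y$.

We show that $Y'\to Y$ is \'etale above any given $z\in Y(k)$. Choose $y\neq z$
outside the branch locus such that all $e$ points above $y$ lie in $f'(W)$.
Choose a very free curve $r$ with $r(0)=y$ and $r(1)=z$. Given a point
$y'=f'(a,v)$ above $y$, let $g$ be the chain that follows $f_v$ from $\infty$
to $a$ and then follows $r$. The lift of $g$ given by \eqref{eq:lift} agrees
with $f'_v$ on the first component, since both start at $y_0'$, where $Y'\to Y$
is \'etale. On the second component it is therefore a lift $r'$ of $r$ with
$r'(0)=y'$.

We have obtained $e$ distinct lifts of $r$. Since $Y$ is smooth, every
component of $\PP^1\times_YY'$ has dimension at least one, and so dominates
$\PP^1$. The graphs of these lifts therefore cover $\PP^1\times_YY'$. Thus each
point $z'$ above $z$ equals some $r'(1)$, and lies in the image of the
corresponding $\mcC^\circ$. As $\mcC^\circ\to Y$ is smooth, $Y'\to Y$ has an
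\'etale local section through $z'$. This section gives a surjection
$\mathcal O^h_{Y',z'}\to\mathcal O^h_{Y,z}$ of henselian local rings. They are
domains by normality and have the same dimension, so the surjection is an
isomorphism. Hence $Y'\to Y$ is \'etale.

By (F3), $e=1$, which says that the generic fiber of $W\to Y$ is geometrically
irreducible. By \eqref{eq:lift}, every $f^+$ has the same property. For the
chain just used, the image of $\mcC^\circ\to Y\times\AAA^1$ is open and
contains $(f(W)\cup\{z\})\times\{0\}$. So replacing $f$ by $f^+$ enlarges the
open set $f(W)$ to include $z$. Since $Y$ is noetherian, finitely many such
replacements make $W\to Y$ surjective.
\end{proof}

\begin{prop}\label{prop:vanishing}
Every null class $\alpha\in H^2(Y,\Lambda)$ is zero.
\end{prop}
\begin{proof}
Take $f$ as in Lemma~\ref{lem:cover}. The schemes $Q=W\times_YW$ and
$W\times_YW\times_YW$ are smooth over $Y$ with irreducible generic fiber, so
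they are smooth varieties. Let $p_1,p_2:Q\to W$ be the projections. Define
\[
 u:\PP^1\times W\to Y,\qquad u(\lambda,(a,v))=f(\lambda+a,v),
\]
so that $u(\infty,w)=y_0$ and $u(0,w)=f(w)$. The pullbacks of $u$ by $p_1$ and
$p_2$ agree at $0$ and at $\infty$, and glue to a map $\Phi:D\times Q\to Y$.
Each bundle $\Phi_w^*T_Y$ has $H^1=0$, since it is an extension of an ample
bundle on one component by an ample bundle on the other twisted down by the two
nodes. By Theorem~\ref{thm:twogon}, $\Phi^*\alpha$ is pulled back from $Q$. It
vanishes on $\{\infty\}\times Q$, so $\Phi^*\alpha=0$. Restricting to the
diagonal of $Q$ gives $u^*\alpha=0$.

Represent $\alpha$ by a $\Lambda$-gerbe $\mcG$ on $Y$ \cite[IV.3.4]{Gir}. It
has an object over a $Y$-scheme $Z$ exactly when $\alpha|_Z=0$. For two objects
$\xi,\xi'$ over $Z$, write $[\xi,\xi']\in H^1(Z,\Lambda)$ for the class of the
torsor of isomorphisms from $\xi$ to $\xi'$. Then
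$[\xi,\xi']+[\xi',\xi'']=[\xi,\xi'']$.

Choose objects $\zeta$ over $D\times Q$ and $\xi$ over $\PP^1\times W$. Let
$\xi_0$ and $\xi_\infty$ be the restrictions of $\xi$ to $\{0\}\times W$ and
$\{\infty\}\times W$. After twisting $\xi$ by a torsor on $W$, we may assume
that $\xi_\infty$ is pulled back from the point $y_0$. On the $i$-th component
of $D\times Q$, the class $[\zeta,p_i^*\xi]$ lies in
$H^1(\PP^1\times Q,\Lambda)=H^1(Q,\Lambda)$, so its restrictions at $0$ and at
$\infty$ are equal. Subtracting these equalities for $i=1,2$ gives
\[
 [p_1^*\xi_0,p_2^*\xi_0]=[p_1^*\xi_\infty,p_2^*\xi_\infty]=0.
\]
So there is an isomorphism $\theta:p_1^*\xi_0\to p_2^*\xi_0$. The automorphism
$p_{13}^*\theta^{-1}\circ p_{23}^*\theta\circ p_{12}^*\theta$ is a single
element $c\in\Lambda$, because $W\times_YW\times_YW$ is connected. After
changing $\theta$ by $-c$, it satisfies the cocycle condition. Hence $\xi_0$
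descends along the smooth surjection $W\to Y$ to an object of $\mcG$ over $Y$,
and $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
In dimension zero all the groups vanish, so assume $\dim X>0$. The map $q$ is
defined outside a subset of codimension at least two. It is generically
\'etale, because $k(X)/k(X)^G$ is Galois. By (F2) there is a very free curve
$u$ in the domain of $q$ that meets the \'etale locus. The map
$u^*T_X\to(qu)^*T_Y$ is generically surjective, so $(qu)^*T_Y$ is ample. Thus
$Y$ is separably rationally connected.

Proposition~\ref{prop:vanishing} and Lemma~\ref{lem:duality} now give
Corollary~\ref{cor}. They also give $KH_2(Y,\ZZ/n)=0$ and, over $\CC$,
$KH_2(Y,\ZZ)=0$. The maps from $H_2(X,-)$ to these groups defined by the graph
of $q$ therefore factor through $KH_2(X,-)_G$ and are surjective.
\end{proof}

\end{document}
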